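\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{clm}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newenvironment{clmproof}{\begin{proof}[Proof of Claim]}{\end{proof}}
\newcommand{\cay}{\operatorname{Cay}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Z}{\mathbb Z}

\title{\MakeUppercase{Hamilton cycles in Cayley graphs with a wide abelian quotient}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
It is conjectured that all connected Cayley graphs on at least three vertices
are hamiltonian. We prove this for an arbitrary group $G$ of order $n$
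whenever four of the generators satisfy no relation of polylogarithmic length
in $G/G'$. Nothing is assumed about the structure of $G'$ or about the
valency. In particular, the conjecture holds for every group that maps onto
$\Z_q^4$ for a prime power $q>(\log n)^C$. We deduce that a connected graph of
order $n\ge3$ with a transitive nilpotent group is hamiltonian if all prime
divisors of $n$ exceed $(\log n)^C$.
\end{abstract}

\section*{AI disclosure}

This paper and its proofs were produced by an AI system, with the paper of
Maghsoudi, Maru\v{s}i\v{c} and Miraftab~\cite{MMM} as the starting point.
The proofs have not been independently checked.

\section{Introduction}

Let $S=S^{-1}$ be a generating set of a finite group $G$, with $1\notin S$.
The \emph{Cayley graph} $\cay(G;S)$ has vertex set $G$ and an edge $\{g,gs\}$
for each $g\in G$ and $s\in S$. A question of Lov\'asz~\cite{Lovasz} from 1969
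asks whether all finite connected vertex-transitive graphs have hamiltonian
paths. For Cayley graphs on at least three vertices one expects a hamiltonian
cycle. Both problems are open; the survey~\cite{KM} describes their history.

The classical results restrict the order of $G$ or the structure of its
commutator subgroup $G'$. The conjecture holds for abelian groups
(see~\cite{CQ}), for groups in which $G'$ is cyclic of prime-power
order~\cite{KW}, for $p$-groups~\cite{Witte}, and for groups whose order is a
product of four distinct primes~\cite{LMM}. Maghsoudi, Maru\v{s}i\v{c} and
Miraftab~\cite{MMM} recently extended the $p$-group theorem to all
vertex-transitive graphs of prime-power order. Direct products of $p$-groups
have proved much harder. For nilpotent $G$, Ghaderpour and Morris~\cite{GM}
found a hamiltonian cycle when $G'$ is cyclic, and Morris~\cite{Morris} found a
hamiltonian path when $G$ is generated by two elements of $S$.

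Results for arbitrary groups either need large valency or give a shorter
cycle. Bedert, Dragani\'c, M\"uyesser and Pavez-Sign\'e~\cite{BDMP} obtained
hamiltonian cycles in large Cayley graphs of order $n$ and valency at least
$n^{1-c}$. For vertex-transitive graphs, Christoph, Hunter and
Sudakov~\cite{CHS} obtained cycles of length $(1-o(1))n$ at polylogarithmic
valency, and Ma and Zhao~\cite{MZ} obtained cycles of linear length at any
valency.

We show that a condition on the abelian group $G/G'$ is enough for a
hamiltonian cycle, whatever the group $G'$ is.

\begin{thm}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $G$ be a
group of order $n\ge3$, generated by $S$. Suppose that there are
$a,b,c,d\in S$ such that
\[
a^ib^jc^kd^l\notin G'
\qquad\text{whenever}\qquad
0<\max\{|i|,|j|,|k|,|l|\}\le(\log n)^C .
\]
Then $\cay(G;S)$ has a hamiltonian cycle.
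\end{thm}

The valency may be as small as eight, and $G/G'$ may have polylogarithmic
order. If $G$ maps onto $\Z_q^4$ for a prime power $q>(\log n)^C$, then every
generating set satisfies the hypothesis. It follows that every finite group is
a direct factor, of polylogarithmic index, in a group for which the conjecture
holds (Corollary~\ref{cor:stable}). Our second theorem concerns nilpotent
groups, with no assumption on the class or on the number of Sylow subgroups.

\begin{thm}\label{thm:nil}
There is an absolute constant $C$ with the following property. Let $X$ be a
connected graph of order $n\ge3$ that admits a vertex-transitive nilpotent
group of automorphisms. If every prime divisor of $n$ exceeds $(\log n)^C$,
then $X$ has a hamiltonian cycle.
\end{thm}

These theorems do not settle the conjecture. They say nothing about perfect
groups, and they leave open the general nilpotent case with small prime
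divisors. We do not optimize $C$.

The proof of Theorem~\ref{thm:main} has two parts. In an abelian Cayley graph,
two cycles can be merged along a $4$-cycle. The first part,
Lemma~\ref{lem:switch}, builds a substitute for this $4$-cycle from any three
elements of any finite group. The substitute has polylogarithmic size and is
drawn in the grid $\Z^3$. It has the shape of the zigzag absorbers used in
random graphs (see, for example,~\cite{KO}). Its cycles are relations of $G$
found by a random walk, and we keep them disjoint by adapting a
Cauchy--Schwarz argument of Janzer~\cite{Janzer}. The second part uses the
fourth generator to extend many of these gadgets to a $2$-factor of the
quotient graph. We lift this $2$-factor, reroute it until its union with the
gadgets is connected, and then merge its cycles.

Section~2 proves Theorem~\ref{thm:main}. Section~3 deduces
Theorem~\ref{thm:nil}, using the induction of Witte~\cite{Witte} and the
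lifting argument of~\cite{MMM}.

Logarithms are to base $2$, and $\lambda=\lceil\log n\rceil$. All implied
constants are absolute. Quotient graphs may have loops and parallel edges.
A \emph{$2$-factor} is a spanning $2$-regular subgraph without loops.

\section{Results}

\begin{defn}
A \emph{switch} is a connected graph $\Gamma$ with four \emph{terminals}
$t_1,t_2,t_3,t_4$ and two spanning subgraphs, called its \emph{states}. The
first state is the disjoint union of a $t_1t_2$-path and a $t_3t_4$-path. The
second is the disjoint union of a $t_1t_3$-path and a $t_2t_4$-path. A
$2$-factor $F$ \emph{carries} $\Gamma$ if $F\cap\Gamma$ is a state.

Given $a,b,c\in G$, label the positively directed edges of $\Z^3$ by $a,b,c$
according to their direction, and their reverses by the inverses. The
\emph{value} of a walk is the product of its labels. A subgraph of $\Z^3$ is
\emph{balanced} if each of its closed walks has value $1$.
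\end{defn}

\begin{exa}
A $4$-cycle $t_1t_2t_4t_3$ is a switch whose states are its two perfect
matchings. Drawn as a unit square in the first two directions, it is balanced
exactly when $a$ and $b$ commute.
\end{exa}

Switches are used through the following argument, which goes back to
Kotzig~\cite{Kotzig}.

\begin{lem}\label{lem:merge}
Suppose that a $2$-factor $F$ of a graph $X$ carries a family of disjoint
switches, and that the union of $F$ and these switches is connected. Then $X$
has a hamiltonian cycle.
\end{lem}

\begin{proof}
Changing the state of a switch gives another $2$-factor and does not change
the union. Choose the states so that the number of cycles is least. If the two
paths of some switch lay on different cycles, changing its state would merge
those cycles. So the vertices of each switch lie on one cycle. As the union is
connected, there is only one cycle.
\end{proof}

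Next we show that a word can be rewritten in general position. Fix
$x_1,\dots,x_r\in G$, where $r\in\{2,3\}$. A \emph{route} in $\Z^r$ is a
sequence of \emph{moves}, each changing one coordinate. A move that adds $j$ to
coordinate $i$ has \emph{direction} $i$, \emph{length} $|j|$ and \emph{value}
$x_i^{\,j}$. The value of a route is the product of the values of its moves.

\begin{lem}\label{lem:generic}
There is a constant $c_0$ with the following property. Let $|G|=n$. Consider a
route from $u$ to $v$ with at most $D$ moves, each of length at most $L$. Let
$E\subset\Z$ be a finite set containing the coordinates of $u$ and $v$, and let
$k$ be even. Assume that
\[
k\ge c_0D^2\log(nkL)\qquad\text{and}\qquad L\ge c_0k^4|E|^2 .
\]
Then there is a route from $u$ to $v$ with the same value such that
\begin{enumerate}
\item[(a)] its moves have length at most $L$, and their directions run from
$1$ up to $r$ and back down to $1$, a total of $k$ times;
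\item[(b)] in each coordinate, the successive entries other than the initial
and the final one are distinct and lie outside $E$.
\end{enumerate}
\end{lem}

For $r=3$ the directions in (a) are $1,2,3,2,1,2,3,\dots,2,1$.

\begin{proof}
Let $\widehat G=G\times\Z_M^r$, where $M=2(2rk+D)L$. Put $y_i=(x_i,e_i)$, where
$e_i$ is the $i$th unit vector, and let $g\in\widehat G$ be the value of the
given route with respect to $y_1,\dots,y_r$. Identify $\widehat G$ with its
regular representation. Let $\tau$ be the normalized trace, and put
$\|B\|^2=\tau(B^*B)$. Define
\[
U_i=\frac1L\sum_{j=1}^Ly_i^{\,j},\qquad Q=U_1\cdots U_r,\qquad P=QQ^*,
\qquad \theta_j=\tau(P^j).
\]
Then $P^k$ is the expectation of a random product $\xi$ of $2rk$ independent
factors. Each factor has the form $y_i^{\pm j}$, with $i$ and the sign fixed
and $j$ uniform in $\{1,\dots,L\}$. Combining adjacent factors of the same
direction gives a route from $u$ as in (a), possibly with some moves of length
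zero. If $\xi=g$, then this route has the required value, and it ends at $v$ by
the choice of $M$.

The eigenvalues of $P$ lie in $[0,1]$ and include $1$. So $(\theta_j)$ is
non-increasing and log-convex, with $\theta_0=1$ and
$\theta_j\ge1/|\widehat G|$. Hence
\begin{equation}\label{eq:ratio}
\theta_{j+1}/\theta_j\ge\theta_j^{1/j}\ge|\widehat G|^{-1/j}.
\end{equation}

\begin{clm}\label{clm:hit}
$\Pr(\xi=g)\ge\theta_k/2$.
\end{clm}

\begin{clmproof}
Put $\varepsilon=(\log|\widehat G|)/k$, so that $D^2\varepsilon=O(1/c_0)$. Let
$B_0=P^{k/2}$ and $B_i=U_i^*B_{i-1}$. The numbers $\|B_i\|^2$ decrease from
$\theta_k$ to $\theta_{k+1}$. By \eqref{eq:ratio}, each step lowers them by at
most $\varepsilon\theta_k$. For complex $z$ with $|z|=1$ and for $|j|\le L$,
the standard estimate for the Fej\'er kernel gives
\[
|z^j-1|^2\le\min\{4,L^2|z-1|^2\}
=O\Bigl(1-\Bigl|\frac1L\sum_{l=1}^Lz^l\Bigr|^2\Bigr).
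\]
Applying this to the eigenvalues of $y_i$, we obtain
$\|(y_i^{\,j}-1)B_{i-1}\|=O(\sqrt{\varepsilon\theta_k})$. Averaging over $j$
gives the same bound for $\|B_i-B_{i-1}\|$, and therefore for
$\|(y_i^{\,j}-1)B_0\|$. Since $g$ is a product of at most $D$ such powers,
\[
\Pr(\xi=g)=\tau(B_0g^{-1}B_0)=\theta_k-\tfrac12\|(g-1)B_0\|^2
\ge\bigl(1-O(D^2\varepsilon)\bigr)\theta_k .
\]
This is at least $\theta_k/2$ when $c_0$ is large.
\end{clmproof}

Condition (b) can fail in $O(k^2|E|)$ ways: an intermediate entry of some
coordinate $i$ equals a given element of $E$, or it equals another intermediate
entry of that coordinate.

\begin{clm}\label{clm:bad}
The probability that $\xi=g$ and a given failure occurs is at most
$2\theta_k/\sqrt L$.
\end{clm}

\begin{clmproof}
Write the $2rk$ random factors, followed by $g^{-1}$, around a circle. The
event prescribes the sum of the exponents of the random factors of direction
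$i$ on each of two complementary arcs, and each arc contains such a factor.
Take an arc with at most $rk$ random factors, and let $\eta$ be its first random
factor of direction $i$. Let $I$ be the product of the next $rk$ random factors
and $J$ the product of the remaining ones, with $g^{-1}$ included where it
falls. Then $\eta,I,J$ are independent. On our event, $\eta IJ=1$, and $\eta$ is
determined by the factors of $I$.

Let $p_I$ and $p_J$ be the distributions of $I$ and $J$, and let $z$ range over
the $L$ possible values of $\eta$. By Cauchy--Schwarz, the probability is at
most
\[
\frac1L\sum_yp_I(y)\max_zp_J(y^{-1}z^{-1})
\le\frac{\|p_I\|_2}L\Bigl(\sum_{y,z}p_J(y^{-1}z^{-1})^2\Bigr)^{1/2}
=\frac{\|p_I\|_2\,\|p_J\|_2}{\sqrt L}.
\]
Now $\|p_I\|_2=\|\mathbb EI\|$. The matrix $\mathbb EI$ is obtained from
$P^{\alpha+\beta}$ or from $P^\alpha g^{-1}P^\beta$, with
$\alpha+\beta\ge k/2-2$, by multiplying on both sides by contractions. In an
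orthonormal eigenbasis of $P$, the squared absolute values of the entries of
$g^{-1}$ form a doubly stochastic matrix. So the weighted AM--GM inequality
gives $\|P^\alpha g^{-1}P^\beta\|^2\le\theta_{2\alpha+2\beta}$. By
\eqref{eq:ratio}, we conclude that $\|p_I\|_2^2\le\theta_{k-4}\le2\theta_k$.
The same argument applies to $J$.
\end{clmproof}

Since $L\ge c_0k^4|E|^2$, the two claims show that with positive probability
$\xi=g$ and (b) holds. In that case no move has length zero.
\end{proof}

\begin{lem}\label{lem:switch}
Let $a,b,c$ be elements of a group of order $n\ge3$. Then $\Z^3$ contains a
balanced switch with $\lambda^{O(1)}$ vertices such that the $t_3t_4$-path of the
first state is a single edge, and the ray from $t_1$ in the direction $(1,0,0)$
meets the switch only at $t_1$.
\end{lem}

\begin{proof}
We first construct a balanced cycle. Apply Lemma~\ref{lem:generic} with
$x_1=a$, $x_2=cbc^{-1}$ and $E=\{0,1\}$ to the single move from $(0,0)$ to
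$(0,1)$. We may take $k=O(\lambda)$ and $L=O(\lambda^4)$. Close the resulting
route by the move from $(0,1)$ to $(0,0)$. The closed route has value $1$, its
directions alternate, and no two of its moves lie on the same line. Draw the
moves of direction $1$ in $\Z^2\times\{0\}$ and those of direction $2$ in
$\Z^2\times\{1\}$, and join consecutive moves by an edge. This gives a balanced
cycle $W$ made of $O(\lambda)$ straight segments. Choose an integer
$\rho=O(\lambda^5)$ that bounds both the length of $W$ and the absolute values
of its coordinates.

List the vertices of $W$ as $w_1,w_2,\dots$ in non-increasing order of first
coordinate. Put $z_i=\rho+i$ if $w_i$ has third coordinate $1$, and
$z_i=-\rho-i$ otherwise. The \emph{tail} of $w_i$ is the path from $w_i$ to
\[
u_i=(\rho+i,\ \rho+i,\ z_i)
\]
that changes the third coordinate, then the first, and then the second. The
tails are disjoint. Indeed, a tail other than that of $w_i$ can meet the plane
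$\Z^2\times\{z_i\}$ only during its first move, and only if it belongs to some
$w_j$ with $j>i$. It then meets the plane at a point off the first move of the
tail of $w_i$, whose first coordinate is at most that of $w_i$.

Now write $W=v_0v_1\cdots v_{2m-1}$ in cyclic order, with indices modulo $2m$.
For $1\le l\le m-2$ in turn, we join the ends of the tails of $v_l$ and $v_{-l}$
by a \emph{link}. These ends are already joined by a route that follows the two
tails and an arc of $W$. It has $O(\lambda)$ moves, each of length $O(\rho)$.
The link is obtained by applying Lemma~\ref{lem:generic} to this route, with
the directions taken in the order $c,a,b$. For $E$ we take the integers in
$[-2\rho,2\rho]$ together with the coordinates of all corners of earlier links.
Throughout, we may take $k=O(\lambda^3)$, $|E|=O(\lambda^8)$ and
$L=O(\lambda^{28})$.

If two axis-parallel segments in $\Z^3$ meet, then some coordinate is constant
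on both, with the same entry. On a segment of a link, each constant coordinate
has either a new entry or the corresponding entry of an end $u_i$ of that link.
So a link avoids $W$, the other links, and all tails except its own two. For
the same reason, a segment of the link can meet another segment of the link or
of these two tails only if both belong to a stretch of consecutive segments
along which one coordinate is constant. Such a stretch has at most three
segments, and consecutive ones are perpendicular, so it is a path. Hence each
link and its two tails form a path from $v_l$ to $v_{-l}$, and these paths are
disjoint.

Let $\Gamma$ consist of $W$, these paths, and the first two moves of the tail
of $v_0$. It is balanced, since $W$ is balanced and each path from $v_l$ to
$v_{-l}$ has the same value as an arc of $W$. Let $t_1$ be the end of the
shortened tail of $v_0$, and put
\[
t_2=v_{m+1},\qquad t_3=v_{m-1},\qquad t_4=v_m .
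\]
The arguments above also show that the ray from $t_1$ avoids the rest of
$\Gamma$. A state consists of all edges outside $W$ and one of the two perfect
matchings of $W$. One matching contains $t_3t_4$. In that state the remaining
vertices form a path from $t_2$ to $t_1$, which meets $W$ in the order
\[
v_{-(m-1)},\ v_{-(m-2)},\ v_{m-2},\ v_{m-3},\ v_{-(m-3)},\ \dots,\ v_0 .
\]
Symmetrically, the other state consists of the edge $t_2t_4$ and a path from
$t_3$ to $t_1$.
\end{proof}

Let $X=\cay(G;S)$. Write $A=G/G'$ additively, and let $\bar g$ be the image of
$g$ in $A$. Let $Y$ be the quotient of $X$ by the left action of $G'$. Its
vertex set is $A$, and for $x\in A$ and $s\in S$ it has an edge $(x,s)$ from $x$
to $x+\bar s$. An edge that is not a loop lifts to a perfect matching between
two cosets of $G'$.

\begin{lem}\label{lem:small}
The graph $Y$ has a subgraph $Z$ with $O(\lambda^2)$ vertices and edges whose
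preimage in $X$ is connected. Every translate of $Z$ has the same property.
\end{lem}

\begin{proof}
Let $N_j$ be generated by the elements $g[s,s']g^{-1}$, where $s,s'\in S$ and
$g$ is a word of length at most $j$ in $S$. We have $N_j=N_{j+1}$ for some
$j\le\lambda$. Then $N_j$ is normal in $G$, so $N_j=G'$. At most $\lambda$ of
these elements suffice to generate $G'$. Each is the value of a closed walk in
$Y$ that starts at $0$ and has length at most $2\lambda+4$. Let $Z$ consist of
$0$ and these walks. In the preimage of $Z$, every vertex is connected to a
vertex of $G'$, and every vertex of $G'$ is connected to $1$. Translations of
$Y$ lift to left multiplications of $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\pi\colon\Z^4\to A$ send the unit vectors to $\bar a,\bar b,\bar c,\bar d$.
A \emph{box} is a translate of $\pi(I_1\times\dots\times I_4)$, where the $I_i$
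are intervals. The hypothesis forces $n\ge16$, and all boxes below have sides
$\lambda^{O(1)}$. So for large $C$ the map $\pi$ is injective on them, and we
identify each box with a subset of $\Z^3\times\Z$. The last coordinate is the
\emph{height}, and a \emph{column} is a set on which the first three
coordinates are fixed. The edges $(x,d)$ are \emph{vertical}. Since the order
of $\bar d$ exceeds $(\log n)^C$, they form a $2$-factor of $Y$.

\smallskip\noindent\emph{Step 1: boxes.}
Take $Z$ from Lemma~\ref{lem:small}, and put $U=V(Z)+\pi([-2,2]^4)$. Let
$\Gamma$ be the switch from Lemma~\ref{lem:switch}, and let
$\ell=100\,|U|\,|V(\Gamma)|$. For a box $B$, let $B^+$ be obtained by extending
each interval by $\ell$ at both ends.

Start with the points of $U$ as boxes. Whenever $B_1^+$ and $B_2^+$ meet, give
$B_1$ and $B_2$ common coordinates through a point of the intersection, and
replace them by their bounding box. This does not increase the sum, over all
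boxes $B$, of the longest side of $B^+$. So we end with boxes $B$ that cover
$U$, such that the $B^+$ are disjoint and have sides at most $(2\ell+1)|U|$. If
$x\in V(Z)\cap B$, then $x+\pi([-2,2]^4)$ lies in $U\cap B^+$, and hence in $B$.

Let $\Omega$ be the union of the $B^+$. Put
\[
\delta=\frac1{3(|E(Z)|+1)},\qquad T=\lceil2\lambda/\delta\rceil .
\]
For large $C$ we have $|A|>T|\Omega|^2$, so we can greedily choose disjoint
translates $\Omega_1,\dots,\Omega_T$ of $\Omega$. Each $\Omega_t$ comes with its
own boxes and its own translate $Z_t$ of $Z$.

\smallskip\noindent\emph{Step 2: a $2$-factor of $Y$.}
We modify the vertical $2$-factor inside $B^+$, for each box $B$ of each
$\Omega_t$. Let $[h^-,h^+]$ be the range of heights of $B$. Let
$p_1,\dots,p_m\in\Z^3$ be the columns of $B$ that meet the translate of $U$, in
non-decreasing order of first coordinate. Thus $m\le|U|$. We call the vertical
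paths $\{p_j\}\times[h^--1,h^++1]$ the \emph{rods}.

We say ``left'' for the direction $(-1,0,0)$. Place translates
$\Gamma_1,\dots,\Gamma_m$ of $\Gamma$ in $\Z^3$ so that $\Gamma_1$ lies entirely
to the left of $B$ and each $\Gamma_{j+1}$ lies entirely to the left of
$\Gamma_j$, with gaps of $3$ or $4$ in the first coordinate. We do this so that
the ray from the terminal $t_1$ of $\Gamma_j$ passes through $p_j$. We choose the
gaps so that the terminal $t_2$ of $\Gamma_j$, which we call $q_j$, has odd
distance from $p_j$. Now extend $\Gamma_j$ along the ray, so that $p_j$ becomes
its terminal $t_1$. It remains a balanced switch, and
\begin{equation}\label{eq:avoid}
p_i,q_i\notin V(\Gamma_j)\qquad\text{for }i>j .
\end{equation}
Its first state consists of the edge $t_3t_4$ and a path $L_j$ from $p_j$ to
$q_j$ with an even number of vertices.

For each $j$ we make the following changes at two heights, called
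\emph{layers}.
\begin{itemize}
\item At height $h=h^++20j$, insert the first state of $\Gamma_j$. Delete the
vertical edges at its vertices, except those going down from $p_j,q_j$ and
those going up from $t_3,t_4$. At height $h+1$, insert the perfect matching of
$L_j$. At height $h-1$, insert the edge $t_3t_4$ and the perfect matching of
$L_j-\{p_j,q_j\}$.
\item At height $h=h^--20j$, insert $L_j$. Delete the vertical edges at its
vertices, except those going up from $p_j,q_j$. At height $h-1$, insert the
perfect matching of $L_j$. At height $h+1$, insert the perfect matching of
$L_j-\{p_j,q_j\}$.
\end{itemize}
All this happens in the interior of $B^+$, and every vertex still has degree
two. We obtain a $2$-factor $F$ that carries a copy of $\Gamma_j$ in the upper
layer $j$. Let $F^+$ be the union of $F$ and all these switches.

By \eqref{eq:avoid}, the columns $p_j$ and $q_j$ are unbroken between the two
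layers $j$. We call their edges between these layers \emph{protected}. Together
with the lower copy of $L_j$, they form a path that contains the $j$th rod and
has both ends in the same switch.

\begin{clm}\label{clm:connected}
We can modify $F$, keeping the switches and these paths, so that $F^+$ is
connected.
\end{clm}

\begin{clmproof}
A \emph{square} is a $4$-cycle formed by two unprotected edges $(x,d)$ and
$(x+\bar s,d)$ of $F$ and the edges $(x,s)$ and $(x+\bar d,s)$. If its vertical
edges lie in different components of $F^+$, exchanging them for the other two
edges merges these components. So it suffices to find squares, no two sharing a
vertical edge, whose union with $F^+$ is connected.

Split the edges of $\Z^3$ into six perfect matchings. On each side of each
layer in $B^+$, and for $1\le i\le6$, take all squares in $B^+$ that lie over the
$i$th matching and whose vertical edges join distances $i+1$ and $i+2$ from the
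layer. These squares connect any two adjacent columns that are unprotected
there.

Fix a corner column on the left side of $B^+$. It is unbroken. We show that all
of $B^+$ is now connected to it. To the left of $B$, the only protected columns
are among the $q_i$, and these are interior columns at mutual distance at least
$3$. So on either side of a layer, every unprotected column to the left of $B$
is connected to the corner column. The same holds, on either side of a layer
$j$, for every unprotected column over $\Gamma_j$: by \eqref{eq:avoid}, we can
move left along the ray until we have passed $B$. This accounts for the
vertices of all the inserted matchings. It accounts for each switch, through
the column above $t_3$, and hence for the protected edges and the lower copies
of the $L_j$. Every other vertex of $B^+$ is joined vertically to one of these,
or lies on an unbroken column. An unbroken column is connected to the corner
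column above the highest layer, where nothing is protected.

Each deleted vertical edge has both ends in one of the sets $B^+$. So every
coset of $\langle\bar d\rangle$ now lies in a single component. List these
cosets along a hamiltonian path of the Cayley graph of the abelian group
$A/\langle\bar d\rangle$. For large $C$, the order of $\bar d$ exceeds
$4T|\Omega|+2$. We can therefore join consecutive cosets, one pair at a time, by
squares that avoid every $\Omega_t$ and share no vertical edge.
\end{clmproof}

Let $H$ be obtained from $F^+$ by deleting the interior vertices of all rods.
Each rod lies on a path with both ends in one switch, so $H$ is connected.

\smallskip\noindent\emph{Step 3: rerouting the rods.}
The preimage $\widetilde F$ of $F$ is a $2$-factor of $X$. Since the switches
are balanced, each lifts to $|G'|$ disjoint copies of itself, all carried by
$\widetilde F$. A \emph{rerouting in $\Omega_t$} replaces the lifts of the rods
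of $\Omega_t$ by disjoint paths of $X$ that together have the same vertex set
and the same set of ends. The result is again a $2$-factor carrying the lifted
switches.

\begin{clm}\label{clm:reroute}
For each edge $e$ of $Z_t$ there is a random rerouting in $\Omega_t$ with the
following property. If a lift of $e$ joins two different lifted rods, then with
probability at least $1/3$ some new path joins an end of the first to an end of
the second.
\end{clm}

\begin{clmproof}
Let $e=(x,s)$ and $y=x+\bar s$. All vertices named below are interior vertices
of rods. When $x\ne y$, we reroute in $Y$ and lift the result. It suffices that
one new path runs from an end of a rod along that rod to $x$, then along $e$,
and then from $y$ along a rod to one of its ends.

If $x$ and $y$ lie on different rods, replace $(x,d)$ and $(y,d)$ by $e$ and
$(x+\bar d,s)$.

Suppose that $x\ne y$ lie on the same rod. Reversing $e$ if necessary, we may
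assume that $y$ is above $x$. If $y=x+\bar d$, replace $(x,d)$ by $e$. Otherwise
put $x'=x+\bar d$ and $y'=y-\bar d$. Delete the edges going up from
\[
x,\quad x+\bar a,\quad y',\quad y'+\bar a,\quad x'+\bar b,\quad x'+\bar a+\bar b,
\]
and insert the edges
\[
(x,s),\quad(x+\bar a,s),\quad(y',a),\quad(x',b),\quad(x'+\bar a,b),\quad
(x'+\bar b+\bar d,a).
\]
The rods of $x$ and $x+\bar a$ now skip their middle parts. A third path enters
at the bottom of the rod of $x+\bar b$, covers both middle parts, and leaves at
the bottom of the rod of $x+\bar a+\bar b$. A fourth path joins the tops of
these last two rods.

Finally, suppose that $x=y$, so that $s\in G'$. Let $J$ be the graph on the
cosets $x$ and $x+\bar d$ formed by the lifts of $(x,s)$, $(x+\bar d,s)$ and
$(x,d)$. Replacing the lifts of $(x,d)$ by any perfect matching of $J$ is a
rerouting. It suffices to find a random perfect matching that contains each
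edge with probability at least $1/3$. If $s$ has order two, then $J$ is a union
of even cycles and this is clear. Otherwise $J$ is cubic, and its $s$-edges lie
on cycles. The group $G'$ is transitive on its $d$-edges. If they were bridges,
contracting the $s$-cycles would give a forest of minimum degree at least
three. So $J$ is bridgeless, and by Edmonds' theorem~\cite{Edmonds} the constant
vector $1/3$ is a convex combination of its perfect matchings.
\end{clmproof}

\smallskip\noindent\emph{Step 4: connecting the lift.}
Let $\widetilde H$ be the preimage of $H$. For $t=1,\dots,T$ in turn, we choose a
rerouting in $\Omega_t$ and add its paths to $\widetilde H$. Suppose that the
graph has $\kappa\ge2$ components before round $t$. Choose uniformly among the
following $|E(Z)|+1$ options: keep the lifted rods as they are, or apply
Claim~\ref{clm:reroute} to one of the edges of $Z_t$.

Consider a component $K$. If some lifted rod of $\Omega_t$ has exactly one end
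in $K$, then the first option joins $K$ to another component. Otherwise each
lifted rod of $\Omega_t$ has both ends in $K$ or neither. Since $H$ is connected,
every component contains a lift of every vertex of $H$. So lifted rods of both
kinds meet the preimage of $Z_t$. This preimage is connected, so one of its
edges joins lifted rods of different kinds, and Claim~\ref{clm:reroute}
applies. In either case, $K$ is joined to another component with probability at
least $\delta$.

Some outcome therefore leaves at most $(1-\delta/2)\kappa$ components, and we
take it. Once the graph is connected, we keep the remaining rods unchanged.
Since $(1-\delta/2)^Tn<1$, the final graph is connected. It is the union of a
$2$-factor of $X$ and disjoint switches carried by that $2$-factor, so
Lemma~\ref{lem:merge} completes the proof.
\end{proof}

\begin{cor}\label{cor:stable}
If a group $G$ of order $n$ maps onto $\Z_q^4$ for a prime power
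$q>(\log n)^C$, then every connected Cayley graph of $G$ is hamiltonian. In
particular, for every nontrivial finite group $K$ there is
$q=O((\log|K|)^C)$ such that every connected Cayley graph of $K\times\Z_q^4$ is
hamiltonian.
\end{cor}

\begin{proof}
By the Burnside basis theorem, every generating set of $G$ contains four
elements that map to a basis of $\Z_q^4$. They satisfy the hypothesis of
Theorem~\ref{thm:main}. For the second statement, take the least power $q\ge2$
of $2$ with $q>(\log|K|+4\log q)^C$.
\end{proof}

\section{Vertex-transitive graphs}

In a finite nilpotent group every maximal subgroup is normal and has prime
index. Hence a subset generates the group as soon as it generates the
abelianization. We also need the cyclic-layer lemma of Maghsoudi,
Maru\v{s}i\v{c} and Miraftab, and two standard facts.

\begin{lem}[{\cite[Section~2]{MMM}}]\label{lem:layers}
Let $S_0,\dots,S_{m-1}$ be nonempty subsets of a finite $p$-group $N$. Form the
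digraph on $N\times\Z_m$ with arcs $(x,i)\to(xs,i+1)$ for $s\in S_i$. If it is
strongly connected, then it has a directed hamiltonian cycle.
\end{lem}

\begin{lem}\label{lem:recurrence}
Let $K\le G$ be normalized by $h$, where $|G|=n$. Let $t\in K$, and let
$\psi\colon K\to\Z_p$ be a homomorphism, where $p$ is prime. If
$\psi(h^lth^{-l})=0$ for $\lambda$ consecutive integers $l$, then this holds for
all $l$.
\end{lem}

\begin{proof}
Conjugation by $h$ acts invertibly on the vector space $K/K^p[K,K]$, which has
dimension at most $\lambda$. Apply the Cayley--Hamilton theorem.
\end{proof}

\begin{lem}\label{lem:sums}
Let $p$ be an odd prime, and consider a sequence in $\Z_p$ with at least $r$
nonzero terms. The sum of a uniformly random subsequence takes any given value
with probability at most $1/p+1/\sqrt r$.
\end{lem}

\begin{proof}
By Fourier inversion and H\"older's inequality, the probability is at most
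\[
\frac1p\sum_{j=0}^{p-1}|\cos(\pi j/p)|^r
\le\frac1p+\int_{-1/2}^{1/2}e^{-\pi^2rx^2/2}\,dx
\le\frac1p+\frac1{\sqrt r}.\qedhere
\]
\end{proof}

Let $K\le G$. A word $s_1\cdots s_m$ in $S$, with partial products
$x_0=1,x_1,\dots,x_m$, is a \emph{$K$-cycle} if $x_m\in K$ and
$Kx_0,\dots,Kx_{m-1}$ are the distinct right cosets of $K$. An
\emph{alternative} at position $i$ is an element $s_i'\in S$ for which
\[
t_i=x_{i-1}s_i'x_i^{-1}
\]
belongs to $K$. We call $t_i$ its \emph{gain}. Using the alternatives at
positions $i_1<\dots<i_j$ gives a $K$-cycle with product
$t_{i_1}\cdots t_{i_j}x_m$, and replaces the other gains by $K$-conjugates.

Put $r=4\lambda^2$. A $K$-cycle, with at most one alternative specified at each
position, is \emph{rich} if every homomorphism from $K$ onto a group of prime
order is nontrivial on the gains of at least $r$ positions. The next lemma is a
version of Witte's induction for several primes.

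\begin{lem}\label{lem:rich}
Let $G$ be nilpotent of order $n\ge3$, and suppose that every prime divisor of
$n$ exceeds $4\lambda r$. If there is a rich $K$-cycle for some $K\le G$, then
$\cay(G;S)$ has a hamiltonian cycle.
\end{lem}

\begin{proof}
We induct on $|K|$. If $K=\{1\}$, then the $K$-cycle is a hamiltonian cycle.
Otherwise, richness implies that the gains generate $K$. Choose a minimal set
of positions whose gains generate $K$, and remove one position to obtain a set
$I$. Let $K_1$ be the normal closure in $K$ of $\{t_i:i\in I\}$. Then $K/K_1$ is
cyclic of some order $q>1$.

Use each alternative outside $I$ independently with probability $1/2$. There
are at most $\lambda$ primes $p$ dividing $q$. For each of them, at least $r$
gains have nonzero image in the quotient $\Z_p$ of $K/K_1$, and their positions
lie outside $I$. Since $\lambda(1/p+1/\sqrt r)<1$, Lemma~\ref{lem:sums} gives an
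outcome whose product $h$ generates $K/K_1$.

Repeating the resulting word $q$ times gives a $K_1$-cycle. The alternatives in
$I$ recur in each repetition, with gains $h^lt_ih^{-l}$ for $0\le l<q$, where
$t_i$ now denotes the updated gain. The elements $h$ and $t_i$, for $i\in I$,
generate $K$, because they generate its abelianization. So $K_1$ is generated by
the elements $h^lt_ih^{-l}$ with $i\in I$ and $l\in\Z$. By
Lemma~\ref{lem:recurrence}, every homomorphism from $K_1$ onto a group of prime
order is nontrivial on at least $\lfloor q/\lambda\rfloor\ge r$ of the new
gains. The $K_1$-cycle is therefore rich, and the induction hypothesis applies.
\end{proof}

\begin{lem}\label{lem:cayley}
Theorem~\ref{thm:nil} holds for Cayley graphs of nilpotent groups.
\end{lem}

\begin{proof}
We may assume that $G$ is not abelian~\cite{CQ}. Let $S_0\subseteq S$ be a
minimal generating set. No element of $S_0$ lies in the subgroup generated by
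$G'$ and the other elements. So its order modulo that subgroup exceeds
$(\log n)^C$. If $|S_0|\ge4$, then Theorem~\ref{thm:main} applies.

Suppose that $|S_0|\le3$. For large $C$ it suffices, by Lemma~\ref{lem:rich}, to
find a rich cycle. Since $G$ is not cyclic, it maps onto some $\Z_p^2$. Write
$S_0=\{a,b,c\}$, where $a,b$ map to a basis of $\Z_p^2$, and $c=b$ if $|S_0|=2$.
Let $K$ be the normal closure of $ba^{-1}$, and let $K_0$ be the normal closure
of $\{ba^{-1},ca^{-1}\}$. Then $a\notin K$.

First suppose that $q=|G:K_0|>1$. The word $a^q$ is a $K_0$-cycle. Specify the
alternative $b$ at the first $\lfloor q/2\rfloor$ positions, and $c$ at the
others. The gains are conjugates of $ba^{-1}$ and of $ca^{-1}$ by consecutive
powers of $a$. The conjugates of these two elements by all powers of $a$
generate $K_0$. So the cycle is rich by Lemma~\ref{lem:recurrence}.

Now suppose that $K_0=G$, which forces $|S_0|=3$. The group $G/K$ is generated
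by the images of $a$ and $c$. It is cyclic, since otherwise it would have a
quotient of prime order in which $a$ and $c$ have the same image. Let $u>1$ be
the order of $aK$, and let $v=|G:\langle a\rangle K|$. We have $v>1$, because
$\langle a\rangle K\le\langle a,b\rangle G'<G$. The $a$-edges split the Cayley
graph of $G/K$ into $v$ cycles of length $u$. Merge consecutive cycles along
$4$-cycles of $a$-edges and $c$-edges. This gives a $K$-cycle that omits at most
two edges from each of the $v$ cycles.

At each letter $a^{\pm1}$, specify the alternative $b^{\pm1}$. For the edge
between $Ka^ic^j$ and $Ka^{i+1}c^j$, the gain is
\[
a^i\bigl(c^jba^{-1}c^{-j}\bigr)a^{-i},
\]
up to inversion and conjugation in $K$. A homomorphism from $K$ onto a group of
prime order is nontrivial on one of these elements. By
Lemma~\ref{lem:recurrence}, it is then nontrivial on at least
$\lfloor u/\lambda\rfloor-2\ge r$ gains. So this cycle is rich.
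\end{proof}

The reduction to Cayley graphs is the argument of~\cite{MMM}, with the element
$w$ chosen as in Zhang~\cite{Zhang}. We repeat it to check that it applies to
nilpotent groups.

\begin{proof}[Proof of Theorem~\ref{thm:nil}]
We induct on $n$. Let $G\le\Aut(X)$ be nilpotent and transitive, and fix a
vertex $v$. If $G_v=\{1\}$, then $X$ is a Cayley graph of $G$, and
Lemma~\ref{lem:cayley} applies.

Otherwise, let $Z_i(G)$ be the first term of the upper central series that
meets $G_v$ nontrivially. Choose $w\in G_v\cap Z_i(G)$ of prime order $p$. Put
$\gamma(g)=wgw^{-1}g^{-1}$ and $N=\langle\gamma(g):g\in G\rangle$. Then $N$ is a
normal $p$-subgroup of $G$ contained in $Z_{i-1}(G)$, so $N$ is semiregular. It is
nontrivial, because a central element fixing $v$ would fix every vertex. It is
intransitive, because $NG_v\le G'G_v<G$.

The $N$-orbits form a connected graph with a transitive nilpotent group. Its
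order $m$ divides $n$, and $3\le m<n$. By induction it has a hamiltonian cycle
$B_0,\dots,B_{m-1}$. Let $D$ consist of all edges of $X$ between $B_j$ and
$B_{j+1}$, directed towards $B_{j+1}$, for $j\in\Z_m$. Since $N$ is semiregular,
$D$ has the form described in Lemma~\ref{lem:layers}. Every arc of $D$ lies in a
spanning union of directed cycles. So each component of $D$ is strongly
connected and meets every $B_j$. It remains to show that $D$ is connected.

Let $D_0$ be the component containing $v$. Since $w(gv)=\gamma(g)gv$, the
element $w$ preserves every $B_j$, and hence it preserves $D$ and $D_0$. Suppose
that $D_0\ne D$. Then the stabilizer of $D_0$ in the $p$-group
$J=\langle N,w\rangle$ lies in a maximal subgroup $M$ of $J$, which is normal.
Any $g\in G$ can be written as $g=xg_0$ with $x\in N$ and $g_0v\in D_0$. The
element $\gamma(g_0)$ sends $g_0v$ to $wg_0v\in D_0$, so it belongs to $M$. Also
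$\gamma(x)\in M$, since $w\in M$. Therefore
\[
\gamma(g)=\gamma(x)\cdot x\gamma(g_0)x^{-1}\in M .
\]
This gives $J\le M$, a contradiction. So $D$ is strongly connected, and
Lemma~\ref{lem:layers} gives a hamiltonian cycle of $X$.
\end{proof}

We finish with one family of examples for each theorem.

\begin{exa}
Fix $k\ge2$, let $q$ be a large prime power, and let $\zeta$ generate
$\mathbb F_q^\times$. Take $G=\mathrm{GL}_k(\mathbb F_q)$, so that
$G'=\mathrm{SL}_k(\mathbb F_q)$ is perfect. Put $R=\lfloor(\log|G|)^C\rfloor$ and
$M=2R+1$. Then $M^4<q-1$. If $0<\max\{|i|,|j|,|l|,|m|\}\le R$, then the integer
$i+jM+lM^2+mM^3$ is nonzero and has absolute value less than $M^4$. So
Theorem~\ref{thm:main} applies to every generating set that contains matrices
with determinants $\zeta$, $\zeta^M$, $\zeta^{M^2}$ and $\zeta^{M^3}$.

Next fix $k\ge3$ and $t\ge1$, and let $m$ be a product of $t$ primes between
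$x$ and $2x$. Let $G$ be the group of upper unitriangular $k\times k$ matrices
over $\Z_m$. It has nilpotency class $k-1$, and $\log|G|\le k^2t\log(2x)$. For
large $x$, Theorem~\ref{thm:nil} shows that every connected graph with more
than one vertex on which $G$ acts vertex-transitively is hamiltonian.
\end{exa}

\section*{Data Availability}

This paper uses no data.

\section*{Declarations}

There are no competing interests to report.

\end{document}
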